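\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The exact survival threshold]{The exact survival threshold for a logistic equation with nonlocal interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the logistic equation of Caffarelli, Dipierro and Valdinoci, which has a fractional diffusion of order $2s$ and a convolution term. We ask whether one eigenvalue decides the fate of the population in every habitat of $\R^n$, bounded or not: no positive equilibrium if it is nonnegative, and exactly one if it is negative. We prove that:
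\begin{itemize}
\item if the convolution kernel has tails no heavier than those of the fractional Laplacian, this is true if and only if $n\le 6s$;
\item if $n>6s$, it fails even for constant coefficients, in a union of balls of comparable radii which carries a continuum of equilibria;
\item for regular kernels with heavier tails, a sharp integral test replaces the condition $n\le 6s$;
\item in any dimension and in any given habitat, it is true for all but countably many levels of the resource.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equilibria of a population that moves by L\'evy flights and is able to feed at a distance. Its density solves
\begin{equation}\label{EQ}
\left\{\begin{matrix}(-\Delta)^s u=(\sigma-\mu u)\,u+\tau (J*u)&\mbox{ in }\Omega,\\
u=0&\mbox{ outside }\Omega,\\ u\ge0&\mbox{ in }\R^n.\end{matrix}\right.
\end{equation}
Here $\sigma$ is the resource, $\mu\ge0$ measures the competition, $\tau\ge0$ is a constant, and $J\ge0$ is an even function with integral $1$. The nonempty open set $\Omega\subseteq\R^n$ need not be smooth or connected, and $\sigma$ may change sign. We take $s\in(0,1)$, with the normalization
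$$(-\Delta)^su(x):=2s(1-s)\,PV\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,$$
and we return to $s=1$ in Section~\ref{S:LOC}.

The model is due to Caffarelli, Dipierro and Valdinoci \cite{CDV}. Their Theorem~1.2 compares the resource with the first Dirichlet eigenvalue $\lambda_s(\Omega)$ of $(-\Delta)^s$ in a bounded Lipschitz domain. The population dies if $\sup\sigma+\tau\le\lambda_s(\Omega)$, and it survives if $\sigma\ge\lambda_s(\Omega)$ with strict inequality on a set of positive measure. This leaves open the intermediate resources, uniqueness, and unbounded domains. We address these three points together.

It is convenient to move the convolution into the operator. We set
$$K(z):=2s(1-s)|z|^{-n-2s}+\tau J(z),\qquad a:=\sigma+\tau,$$
$$\E(u,\varphi):=\frac12\iint_{\R^{2n}}\big(u(x)-u(y)\big)\big(\varphi(x)-\varphi(y)\big)K(x-y)\,dx\,dy,\qquad \E(u):=\E(u,u).$$
This is the bilinear form of $Lu:=(-\Delta)^su+\tau(u-J*u)$, and the equation reads $Lu=(a-\mu u)u$. Let $X(\Omega)$ be the space of functions in $H^s(\R^n)$ that vanish a.e.\ outside $\Omega$. Let $X_c(\Omega)$ be the dense subspace of its bounded elements with bounded support. The equation is understood as
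\begin{equation}\label{WEAK}
\E(u,\varphi)=\int_\Omega(a-\mu u)\,u\,\varphi\qquad\mbox{for every }\varphi\in X_c(\Omega).
\end{equation}
The relevant spectral quantity is
$$\lambda(\Omega,\sigma):=\inf\Big\{\E(g)-\int_\Omega a g^2\;:\;g\in X(\Omega),\ \|g\|_{L^2}=1\Big\},$$
that is, the bottom of the Dirichlet spectrum of $(-\Delta)^s-\sigma-\tau J*$. We say that \emph{the threshold is exact} if
\begin{itemize}
\item problem \eqref{EQ} has no nontrivial solution when $\lambda(\Omega,\sigma)\ge0$;
\item problem \eqref{EQ} has exactly one nontrivial solution when $\lambda(\Omega,\sigma)<0$.
\end{itemize}
Nontrivial solutions are always positive a.e.\ in $\Omega$, see Lemma~\ref{PIC}.

\subsection{Bounded domains}

We first close the gap under the integrability assumptions of \cite{CDV}. In this statement, solutions are sought in $X(\Omega)$, with $\mu u^2\in L^1(\Omega)$.

\begin{theorem}\label{T:BDD}
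Let $\Omega$ be bounded and let $\sigma\in L^q(\Omega)$, with $q>\max\{1,n/(2s)\}$. Assume that $\mu$ and $(\sigma+\tau)_+^3\mu^{-2}$ belong to $L^1(\Omega)$, where $0/0:=0$. Then the threshold is exact.
\end{theorem}

If $e$ is the normalized first eigenfunction of $(-\Delta)^s$, then
$$\lambda_s(\Omega)-\sup\sigma-\tau\le\lambda(\Omega,\sigma)\le\int_\Omega(\lambda_s(\Omega)-\sigma)e^2,$$
so both alternatives of \cite[Theorem 1.2]{CDV} follow (our proof of nonexistence does not use that $\mu\in L^1$). Theorem~\ref{T:BDD} is a result of Brezis--Oswald type \cite{BO}, and its proof is along classical lines. For related results in bounded domains, see e.g.\ \cite{Kl,DPLV,ADV}.

\subsection{Arbitrary habitats and the critical dimension}

A \emph{habitat} is a triple $(\Omega,\sigma,\mu)$ in which $\Omega$ is any nonempty open set, $\sigma,\mu\in L^\infty(\Omega)$ and $\inf\mu>0$. A \emph{cutoff} is a compactly supported Lipschitz function on $\R^n$. A solution in a habitat is a bounded function $u\ge0$ which satisfies \eqref{WEAK}, and such that $u\phi\in X(\Omega)$ for every cutoff $\phi$. Our main result is the following.

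\begin{theorem}\label{T:MAIN}
Assume that
\begin{equation}\label{TAIL}
\sup_{r\ge1}\;r^{2s}\,\tau\int_{\{|z|>r\}}J(z)\,dz<+\infty,
\end{equation}
as happens if $\tau=0$ or if $J$ has compact support. Then the threshold is exact in every habitat if and only if $n\le6s$.
\end{theorem}

Above the critical dimension, the failure requires neither variable coefficients nor irregular boundaries:

\begin{theorem}\label{T:CE}
Let $n>6s$, let $\tau$ and $J$ be arbitrary, and let $\sigma$ and $\mu$ be positive constants. Then there exist $N$, $\rho_*>0$ and radii $\rho_k\in[\rho_*,N/4]$ such that, setting
$$\Omega:=\bigcup_{k\in\Z^n}B_{\rho_k}(Nk)\qquad\mbox{and}\qquad\Omega':=\Omega\cup B_{N/4},$$
we have $\lambda(\Omega,\sigma)=0$ and $\lambda(\Omega',\sigma)<0$, and \eqref{EQ} has a continuum of positive solutions both in $\Omega$ and in $\Omega'$.
\end{theorem}

In biological terms, no finite group of patches of $\Omega$ can sustain the species, but the whole archipelago can. This happens on the line when $s<1/6$, in the plane when $s<1/3$, and in space when $s<1/2$. For $\tau=0$, the two theorems show in particular that the extinction criterion $\sup\sigma\le\lambda_s(\Omega)$ of \cite{CDV} extends to all open sets precisely when $n\le6s$.

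The closest earlier work is that of Rossi and Tough \cite{RT} on second order operators. For the logistic nonlinearity, they prove that the threshold is exact when $n\le6$. For $n\ge7$ they give counterexamples, by means of Hardy-type potentials and of a random, locally analytic domain. This settles a conjecture of Berestycki and Graham \cite{BG}. For earlier nonexistence results under volume growth conditions, see \cite{PRS}.

For the fractional Laplacian, L\'eculier and Roquejoffre \cite{LR} proved uniqueness in infinite unions of smooth patches, with $\tau=0$ and $\sigma=\mu=1$, under assumptions which separate the favorable patches from the unfavorable ones. They asked whether the sign of a generalized principal eigenvalue is sufficient by itself. By Theorems~\ref{T:MAIN} and~\ref{T:CE}, the answer is yes if $n\le6s$, and no otherwise. See also \cite{QX} for asymptotically constant coefficients in $\R^n$.

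\subsection{Results valid in every dimension}

We set
$$\Q(w,\phi):=\frac12\iint_{\R^{2n}}w(x)\,w(y)\,\big(\phi(x)-\phi(y)\big)^2K(x-y)\,dx\,dy.$$
The next result describes how rare a failure of exactness is, what it looks like, and for which operators it can occur.

\begin{theorem}\label{T:ALL}
Let $n$, $s$, $\tau$ and $J$ be arbitrary. In every habitat $(\Omega,\sigma,\mu)$:
\begin{itemize}
\item[(i)] a nontrivial solution exists if $\lambda(\Omega,\sigma)<0$, and none exists if $\lambda(\Omega,\sigma)>0$;
\item[(ii)] the threshold is exact in $(\Omega,\sigma+t,\mu)$ for all but countably many $t\in\R$;
\item[(iii)] if the threshold is not exact, there is a continuum of positive solutions.
\end{itemize}
Moreover:
\begin{itemize}
\item[(iv)] the threshold is exact in every habitat if and only if $d=0$ is the only bounded measurable function $d\ge0$ on $\R^n$ such that
\begin{equation}\label{H}
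\int_{\R^n}d^3\phi^2\le\Q(d,\phi)\qquad\mbox{for every cutoff }\phi.
\end{equation}
\end{itemize}
\end{theorem}

For the Laplacian, (i) is contained in \cite{BG}. The number $6s$ can be guessed from \eqref{H}: this inequality forces $d$ to be at most of order $r^{-2s}$ at scale $r$, so that the integral of $d^3$ over $B_r$ is $O(r^{n-6s})$.

\subsection{Kernels with heavy tails}

When \eqref{TAIL} fails, the convolution term can change the critical dimension. Let $K_*(r)$ be the essential infimum of $K$ in $B_r$, and let
$$\Psi(r):=\int_{\R^n}\min\Big\{1,\frac{|z|^2}{r^2}\Big\}K(z)\,dz,\qquad \Phi(r):=\frac1{r^2}\int_{B_r}|z|^2K_*(|z|)\,dz.$$
Notice that $c\,r^{-2s}\le\Phi(r)\le\Psi(r)$.

\begin{theorem}\label{T:TEST}
Let $n$, $s$, $\tau$ and $J$ be arbitrary.
\begin{itemize}
\item[(i)] The threshold is exact in every habitat if
\begin{equation}\label{DIV}
\int_1^{+\infty}\big(r^n\,\Psi(r)^3\big)^{-1/5}\,\frac{dr}r=+\infty.
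\end{equation}
\item[(ii)] The conclusion of Theorem~\ref{T:CE} holds, for all positive constants $\sigma$ and $\mu$, if
\begin{equation}\label{CONV}
\int_1^{+\infty}\big(r^n\,\Phi(r)^3\big)^{-1/5}\,\frac{dr}r<+\infty.
\end{equation}
\end{itemize}
In particular, \eqref{DIV} is necessary and sufficient whenever $\Psi\le C\Phi$ at infinity.
\end{theorem}

For instance, let $\tau>0$ and let $J(z)$ be comparable to $|z|^{-n-2\alpha}(\log|z|)^\beta$ at infinity, with $0<\alpha<s$. Then $\Psi$ and $\Phi$ are both comparable to $r^{-2\alpha}(\log r)^\beta$. Hence the threshold is exact in every habitat if and only if
$$n<6\alpha,\qquad\mbox{or}\qquad n=6\alpha\ \mbox{ and }\ \beta\le5/3.$$
For irregular kernels with heavy tails and $n\le6s$, both \eqref{DIV} and \eqref{CONV} may fail. In that case we only have the criterion in Theorem~\ref{T:ALL}(iv), which is not explicit.

\subsection{Organization of the paper}

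Section~\ref{S:PIC} contains the basic inequalities and the proof of Theorem~\ref{T:BDD}. Theorem~\ref{T:ALL} is proved in Section~\ref{S:EXT}, and Theorem~\ref{T:TEST}(i) in Section~\ref{S:LIO}. In Section~\ref{S:HAR} we construct a Hardy weight on $\Z^n$. In Section~\ref{S:FRA} we realize it as the list of the masses of a solution, and we complete the proofs of Theorems~\ref{T:MAIN}, \ref{T:CE} and~\ref{T:TEST}. Section~\ref{S:LOC} deals with $s=1$.

\section{Picone-type inequalities and proof of Theorem~\ref{T:BDD}}\label{S:PIC}

Our starting point is the elementary identity behind the nonlocal ground state representation (see e.g.\ \cite{FS}). Expanding the integrands, we have
\begin{equation}\label{ID}
\E(w\phi)=\E(w,w\phi^2)+\Q(w,\phi).
\end{equation}
Also, since $2w(x)w(y)\le w(x)^2+w(y)^2$,
\begin{equation}\label{GAM}
\Q(w,\phi)\le\int_{\R^n}w^2\,\Gamma(\phi),\quad\mbox{where}\quad\Gamma(\phi)(x):=\frac12\int_{\R^n}\big(\phi(x)-\phi(y)\big)^2K(x-y)\,dy.
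\end{equation}

\begin{lemma}\label{PIC}
Let $u$ be a nontrivial solution, either in a habitat or in the setting of Theorem~\ref{T:BDD}. Then $u>0$ a.e.\ in $\Omega$ and, for every $g\in X_c(\Omega)$,
\begin{equation}\label{GS}
\E(g)-\int_\Omega(a-\mu u)g^2\ge\frac12\iint_{\Omega\times\Omega}u(x)u(y)\Big(\frac{g(x)}{u(x)}-\frac{g(y)}{u(y)}\Big)^2K(x-y)\,dx\,dy.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_\eps:=u+\eps$. Since $g^2/u_\eps\in X_c(\Omega)$, formulas \eqref{WEAK} and \eqref{ID} give
$$\Q(u_\eps,g/u_\eps)=\E(g)-\int_\Omega(a-\mu u)\frac u{u_\eps}\,g^2.$$
The right hand side is bounded as $\eps\to0$. If $u(x)=0$, $g(x)\ne0$ and $u(y)>0$, the integrand on the left tends to $+\infty$. Since $K>0$, Fatou's Lemma shows that $\{u=0\}\cap\{g\ne0\}$ is a null set. As $g$ is arbitrary, $u>0$ a.e.\ in $\Omega$. A second use of Fatou's Lemma gives \eqref{GS}.
\end{proof}

We call a solution $u$ \emph{admissible} if
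\begin{equation}\label{ADM}
\E(g)\ge\int_\Omega(a-\mu u)g^2\qquad\mbox{for every }g\in X_c(\Omega).
\end{equation}
All nontrivial solutions are admissible, by Lemma~\ref{PIC}. The trivial one is admissible if and only if $\lambda(\Omega,\sigma)\ge0$. Therefore \emph{the threshold is exact if and only if there is exactly one admissible solution}. This allows us to treat uniqueness and nonexistence at once; in the local case, a reduction of the former to the latter is used in \cite{RT}.

\begin{lemma}\label{COMP}
Let $t\ge0$ and let $D\subseteq\Omega$ be open. Let $u$ be an admissible solution in the habitat $(\Omega,\sigma+t,\mu)$, let $v$ be a solution in $(D,\sigma,\mu)$, and set $d:=(v-u)_+$. Then
\begin{equation}\label{KEY}
\int_{\R^n}(t+\mu d)\,d^2\phi^2\le\Q(d,\phi)\qquad\mbox{for every cutoff }\phi.
\end{equation}
If $D$ is bounded, then $v\le u$.
\end{lemma}

\begin{proof}
The function $\varphi:=d\phi^2$ belongs to $X_c(D)$. It is nonnegative and it vanishes where $(u-v)_+>0$, hence $\E((u-v)_+,\varphi)\le0$. Subtracting the two equations, we get
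$$\E(d,\varphi)\le\E(v-u,\varphi)\le\int\big(a-\mu(u+v)\big)d^2\phi^2.$$
On the other hand, $\E(d\phi)\ge\int(a+t-\mu u)d^2\phi^2$, because $u$ is admissible. By \eqref{ID}, it follows that $\int(t+\mu v)d^2\phi^2\le\Q(d,\phi)$. Since $v\ge d$, this proves \eqref{KEY}. If $D$ is bounded, we take $\phi=1$ near $\overline D$, so that $\Q(d,\phi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:BDD}]
For existence we minimize, as in \cite{CDV}, the functional
$$I(g):=\frac12\E(g)+\int_\Omega\Big(\frac{\mu|g|^3}3-\frac{ag^2}2\Big)$$
on $X(\Omega)$. By Young's inequality, the integrand is at least $-a_+^3/(6\mu^2)$, so $I$ is coercive. The space $X(\Omega)$ embeds compactly into $L^{2q'}(\Omega)$, where $q'$ is the conjugate exponent of $q$ (see \cite[Section 7]{DPV}). Thus $I$ is weakly lower semicontinuous. Since $I(|g|)\le I(g)$, there is a nonnegative minimizer, and it satisfies \eqref{WEAK}. If $\lambda(\Omega,\sigma)<0$, there is $g\in X_c(\Omega)$ with $\E(g)<\int ag^2$. Then $I(\eps g)<0$ for small $\eps$, and the minimizer is nontrivial. In all cases it is admissible.

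Now let $u$ and $v$ be admissible solutions, and let $d:=(v-u)_+$. By truncation and monotone convergence, \eqref{WEAK} extends to all $\varphi\in X(\Omega)$. In particular $\mu u^3$ and $\mu v^3$ are integrable, and \eqref{ADM} extends to $g=d$. The computation of Lemma~\ref{COMP}, with $t=0$ and $\phi=1$, gives $\int\mu vd^2\le0$. Exchanging the roles of $u$ and $v$, we see that $u=v$ a.e.\ in $\{\mu>0\}$. Since $a\le0$ a.e.\ in $\{\mu=0\}$, we conclude that $\E(v-u)=\int a(v-u)^2\le0$, that is, $u=v$.
\end{proof}

In a bounded habitat, testing the equation with $(u-\|a\|_{L^\infty}/\inf\mu)_+$ shows that this admissible solution satisfies
\begin{equation}\label{SUP}
u\le\|a\|_{L^\infty}/\inf\mu.
\end{equation}

\section{Extremal solutions and proof of Theorem~\ref{T:ALL}}\label{S:EXT}

We reach general habitats by approximation, using the following compactness property.

\begin{lemma}\label{CPT}
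Let $u_j$ be uniformly bounded solutions in habitats $(\Omega_j,\sigma+t_j,\mu)$, where $\sigma,\mu\in L^\infty(\R^n)$, $\inf\mu>0$ and $t_j\to t$. Up to a subsequence, $u_j\to u$ a.e.

Suppose that $u=0$ a.e.\ outside an open set $\Omega$, and that every $\varphi\in X_c(\Omega)$ is the limit in $H^s$ of functions $\varphi_j\in X_c(\Omega_j)$ supported in a fixed ball. Then $u$ is a solution in $(\Omega,\sigma+t,\mu)$. It is admissible if all the $u_j$ are.
\end{lemma}

\begin{proof}
By \eqref{WEAK}, \eqref{ID} and \eqref{GAM}, $u_j\phi$ is bounded in $H^s$ for every cutoff $\phi$. So, along a subsequence, $u_j\to u$ a.e.\ and $u_j\phi\rightharpoonup u\phi$ in $H^s$ for every $\phi$. If $\phi=1$ near a closed ball which supports all the $\varphi_j$, then
$$\E(u_j,\varphi_j)=\E(u_j\phi,\varphi_j)-\iint\varphi_j(x)\,u_j(y)\,(1-\phi(y))\,K(x-y)\,dx\,dy.$$
Both terms pass to the limit, the second one by dominated convergence. The remaining terms in \eqref{WEAK} and \eqref{ADM} clearly converge.
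\end{proof}

We will use the cutoffs $\eta_r(x):=\min\{1,(2-|x|/r)_+\}$ and, for $f\ge0$, the notation
$$S(f,r):=\sup_{z\in\R^n}\int_{B_r(z)}f.$$
Since $B_{2r}$ is covered by a fixed number of balls of radius $r$,
\begin{equation}\label{CUT}
\begin{split}
\int f\,\Gamma(\eta_r)&\le\frac12\iint\min\Big\{1,\frac{|h|^2}{r^2}\Big\}K(h)\,f(x)\,\big(\chi_{B_{2r}}(x)+\chi_{B_{2r}}(x+h)\big)\,dx\,dh\\
&\le C\,\Psi(r)\,S(f,r).
\end{split}
\end{equation}
The final bound also holds for all translates of $\eta_r$. Notice that $\Psi(r)\to0$ as $r\to+\infty$.

\begin{proof}[Proof of Theorem~\ref{T:ALL}]
For large $R$, let $u_{R,t}$ be the admissible solution in $(\Omega\cap B_R,\sigma+t,\mu)$. It is nondecreasing in $R$ and $t$, by Lemma~\ref{COMP}. It depends continuously on $t$ in $L^1$, by \eqref{SUP}, Lemma~\ref{CPT} and uniqueness. The same lemmas show that
$$\underline u_t:=\lim_{R\to+\infty}u_{R,t}$$
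is the smallest admissible solution in $(\Omega,\sigma+t,\mu)$. Moreover,
$$\overline u_t:=\lim_{t'\searrow t}\underline u_{t'}$$
is also an admissible solution in this habitat. We claim that
\begin{equation}\label{MAX}
v\le\overline u_t\quad\mbox{for every solution $v$ in $(D,\sigma+t,\mu)$, with $D\subseteq\Omega$.}
\end{equation}
Indeed, let $t'>t$ and $d:=(v-\underline u_{t'})_+$. Using \eqref{KEY} with the translates of $\eta_r$, together with \eqref{GAM} and \eqref{CUT}, we find that
$$(t'-t)\,S(d^2,r)\le C\,\Psi(r)\,S(d^2,r)<+\infty.$$
Taking $r$ large, we obtain $d=0$, and \eqref{MAX} follows. Consequently, the threshold is exact in $(\Omega,\sigma+t,\mu)$ if and only if $\underline u_t=\overline u_t$.

\smallskip
(i) If $\lambda(\Omega,\sigma)<0$, the admissible solution $\underline u_0$ is nontrivial. If $\lambda(\Omega,\sigma)>0$, the trivial solution is admissible for small $t>0$. Thus $\underline u_t=0$ for such $t$, and $\overline u_0=0$.

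\smallskip
(ii) Write $\langle u\rangle:=\int u(x)e^{-|x|}\,dx$. The function $t\mapsto\langle\underline u_t\rangle$ is monotone, so it is continuous outside a countable set. At its continuity points, $\underline u_t=\overline u_t$.

\smallskip
(iii) Let $\langle\underline u_0\rangle<c<\langle\overline u_0\rangle$. For each $j\ge1$ choose $R_j\ge j$ such that $\langle u_{R_j,1/j}\rangle>c$. Since $\langle u_{R_j,0}\rangle<c$, there is $t_j\in(0,1/j)$ with $\langle u_{R_j,t_j}\rangle=c$. Lemma~\ref{CPT} gives a solution $u$ in $(\Omega,\sigma,\mu)$ with $\langle u\rangle=c$, and $c$ ranges over an interval.

\smallskip
(iv) In any habitat, $d:=(\inf\mu)(\overline u_0-\underline u_0)$ satisfies \eqref{H}, by Lemma~\ref{COMP}. This proves one implication. Conversely, let $d\ne0$ be bounded and satisfy \eqref{H}. We observe that
\begin{equation}\label{AVG}
\mbox{for every probability measure $P$, the function $v:=(P*d^2)^{1/2}$ satisfies \eqref{H}.}
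\end{equation}
To see this, integrate with respect to $P$ the inequalities satisfied by the translates of $d$. Then use that $v^3\le P*d^3$, by Jensen's inequality, and that $\int d(x-z)\,d(y-z)\,dP(z)\le v(x)v(y)$, by the Cauchy--Schwarz inequality.

Let $\zeta$ be the probability density proportional to $(1+|x|^2)^{-(n+2s)/2}$. It satisfies $|D\zeta|+|D^2\zeta|+\zeta*\zeta\le C\zeta$. We choose
$$P:=\zeta*\sum_{i\ge0}2^{-i-1}J^{*i},$$
where $J^{*i}$ is the $i$-th convolution power. Then $w:=P*d^2$ is smooth, positive and bounded, and $|Dw|+|D^2w|+\zeta*w+J*w\le Cw$. By the chain rule and Jensen's inequality, the same estimate holds for $v=\sqrt w$. In particular $v(y)\le Cv(x)$ if $|x-y|\le1$, and it follows that $|Lv|\le Cv$.

Thus $v$ is a positive solution in the habitat $\Omega:=\R^n$, $\mu:=1$, $\sigma:=Lv/v+v-\tau$. For $g\in C_0^\infty(\R^n)$ and $\phi:=g/v$, formulas \eqref{ID} and \eqref{AVG} give
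$$\E(g)-\int ag^2=\Q(v,\phi)-\int v^3\phi^2\ge0.$$
Hence $\lambda(\R^n,\sigma)\ge0$, and the threshold is not exact.
\end{proof}

\section{A Liouville property and proof of Theorem~\ref{T:TEST}(i)}\label{S:LIO}

In view of Theorem~\ref{T:ALL}(iv), Theorem~\ref{T:TEST}(i) is a consequence of the following statement. The proof combines an integral bound of Keller--Osserman type with cutoffs that are spread over many scales.

\begin{proposition}\label{LIOU}
Assume \eqref{DIV}. If $d\ge0$ is bounded and satisfies \eqref{H}, then $d=0$.
\end{proposition}

\begin{proof}
We use \eqref{H} with the translates of $\eta_r$. By \eqref{GAM}, \eqref{CUT} and H\"older's inequality,
$$S(d^3,r)\le C\Psi(r)S(d^2,r)\le C\Psi(r)\,r^{n/3}S(d^3,r)^{2/3}.$$
Since $d$ is bounded, $S(d^3,r)$ is finite, and therefore
\begin{equation}\label{KO}
S(d^3,r)\le C\,r^n\Psi(r)^3.
\end{equation}

\smallskip\noindent\emph{Step 1: choice of the scales.}
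The function $\Psi$ decreases continuously from $+\infty$ to $0$, while $r^2\Psi(r)$ is nondecreasing. For $k\ge0$ we define $r_k$ by $\Psi(r_k)=4^{-k}$, so that $r_{k+1}\ge2r_k$. Let
$$W_k:=r_k^n\,\Psi(r_k)^3\qquad\mbox{and}\qquad\delta_k:=W_k^{-1/5}.$$
The interval $(r_k,r_{k+1})$ contributes at most $C\delta_k$ to the integral in \eqref{DIV}. Hence
\begin{equation}\label{SUM}
\sum_k\delta_k=+\infty.
\end{equation}
We set $A_0:=B_{r_1}$ and $A_j:=B_{r_{j+1}}\setminus B_{r_j}$ for $j\ge1$, and
$$e_j:=\int_{A_j}d^3,\qquad E_k:=\int_{B_{r_k}}d^3,\qquad q_{kj}:=\int_{A_j}d^2\,\Gamma(\eta_{r_k}).$$
With $\theta:=2^{-1/6}$, we claim that
\begin{equation}\label{ORT}
q_{kj}\le C\,\theta^{2|j-k|}\,W_k^{1/3}\min\{e_j,W_k\}^{2/3}.
\end{equation}
Indeed, by H\"older's inequality and \eqref{KO},
$$S(d^2\chi_{A_j},r_k)\le C\min\{r_k,r_{j+1}\}^{n/3}\min\{e_j,W_k\}^{2/3}.$$
Together with \eqref{CUT} and the geometric growth of the radii, this proves \eqref{ORT} for $j\le k+1$. If $j\ge k+2$, only the points with $|h|\ge r_j/2$ contribute to the double integral in \eqref{CUT}. So the factor $\Psi(r_k)$ can be replaced by
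$$\int_{\{|h|\ge r_j/2\}}K\le4\Psi(r_j)=4^{1+k-j}\,\Psi(r_k),$$
and \eqref{ORT} follows in this case too.

\smallskip\noindent\emph{Step 2: an estimate on groups of scales.}
Let $F$ be a nonempty finite set of integers $k\ge k_0\ge1$. We define
$$\Sigma:=\sum_{k\in F}\delta_k,\qquad\phi:=\frac1\Sigma\sum_{k\in F}\delta_k\,\eta_{r_k},\qquad f_k:=\sum_{j\ge0}\theta^{|j-k|}\min\{e_j,W_k\}.$$
Then $\phi=1$ in $B_{r_{k_0}}$. Also, the map $\psi\mapsto(\int_{A_j}d^2\,\Gamma(\psi))^{1/2}$ is a seminorm, and $\delta_k^2W_k^{1/3}=\delta_k^{1/3}$. Using \eqref{H}, \eqref{GAM}, \eqref{ORT}, and then the Cauchy--Schwarz and H\"older inequalities, we obtain
\begin{align*}
E_{k_0}&\le\frac1{\Sigma^2}\sum_j\Big(\sum_{k\in F}\delta_k\,q_{kj}^{1/2}\Big)^2
\le\frac C{\Sigma^2}\sum_{k\in F}\delta_k^{1/3}\sum_j\theta^{|j-k|}\min\{e_j,W_k\}^{2/3}\\
&\le\frac C{\Sigma^2}\sum_{k\in F}\delta_k^{1/3}f_k^{2/3}\le C\,\Sigma^{-5/3}\Big(\sum_{k\in F}f_k\Big)^{2/3}.
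\end{align*}
That is,
\begin{equation}\label{GRP}
E_{k_0}^3\Big(\sum_{k\in F}\delta_k\Big)^5\le C\Big(\sum_{k\in F}f_k\Big)^2.
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
If $d\in L^3(\R^n)$, then $\sum_kf_k\le C\sum_je_j<+\infty$. So \eqref{SUM} and \eqref{GRP} give $E_{k_0}=0$ for every $k_0$, as desired.

It remains to exclude that $E_k\to+\infty$. In this case the sets
$$I_l:=\{k\ge1:\ 2^l\le E_k<2^{l+1}\},\qquad l\ge0,$$
are finite, and they cover all but finitely many indices. Fix a nonempty $I_l$, let $k_l$ be its maximum, and set
$$F_l:=\{k\in I_l:\ W_k\le\theta^{-(k_l-k)/2}\}.$$
In the definition of $f_k$, we bound the minimum by $e_j$ when $j<k_l$, and by $W_k$ when $j\ge k_l$. This gives
$$\sum_{k\in F_l}f_k\le CE_{k_l}+C\sum_{k\in F_l}\theta^{k_l-k}W_k\le C\,2^l.$$
Thus \eqref{GRP}, with $k_0:=\min I_l$, yields $\sum_{k\in F_l}\delta_k\le C\,2^{-l/5}$.

If instead $k\in I_l\setminus F_l$, we have both $W_k>\theta^{-(k_l-k)/2}$ and, by \eqref{KO}, $W_k\ge cE_k\ge c\,2^l$. Taking the geometric mean, we find $\delta_k\le C\,2^{-l/10}\theta^{(k_l-k)/20}$. Altogether, $\sum_{k\in I_l}\delta_k\le C\,2^{-l/10}$. Summing in $l$, we contradict \eqref{SUM}.
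\end{proof}

\section{A Hardy inequality on the lattice}\label{S:HAR}

Under assumption \eqref{CONV}, we now construct a nontrivial solution of a discrete version of \eqref{H}. We fix $N\ge1$ and we set
$$\gamma_k:=K_*\big(N(|k|+1)\big)>0,\qquad k\in\Z^n.$$
In this section, constants may depend on $N$ and $K$.

\begin{proposition}\label{HARDY}
Assume \eqref{CONV}. Then there is a bounded sequence $b:\Z^n\to[0,+\infty)$, with $b\notin\ell^3$, such that
\begin{equation}\label{DH}
\sum_kb_k^3\,\phi_k^2\le C\sum_{k,l}b_k\,b_l\,(\phi_k-\phi_l)^2\,\gamma_{k-l}
\end{equation}
for every finitely supported $\phi:\Z^n\to\R$.
\end{proposition}

\begin{proof}
We use the chain of discrete cubes
$$D_j:=\{k\in\Z^n:\ 2^j\le k_1<2^{j+2},\ \ 0\le k_i<3\cdot2^j\mbox{ for }i\ge2\}.$$
No point belongs to more than two of them, and $D_j\cap D_{j+1}$ has at least $2^{jn}$ points. Let $\bar\phi_j$ be the mean of $\phi$ over $D_j$, and let $Y_j:=\sum_{k\in D_j}(\phi_k-\bar\phi_j)^2$.

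\smallskip\noindent\emph{Step 1: a Poincar\'e inequality.}
We show that there is $j_0$ such that
\begin{equation}\label{POI}
\sum_{k,l\in D_j}(\phi_k-\phi_l)^2\gamma_{k-l}\ge c\,\Phi(2^j)\,Y_j\qquad\mbox{for all }j\ge j_0.
\end{equation}
The argument is a standard one for nonlocal Poincar\'e inequalities, see e.g.\ \cite{Po}. Extend $\phi$ so that it is constant on each cube $k+[0,1)^n$. Let $\widetilde D$ be the union of these cubes for $k\in D_j$, and let $R:=3\cdot2^j\sqrt n$ be its diameter. Set
$$\omega(h)^2:=\int_{\widetilde D\cap(\widetilde D-h)}\big(\phi(x+h)-\phi(x)\big)^2dx,\qquad\kappa(t):=K_*\big(N(t+\sqrt n+1)\big).$$
The left hand side of \eqref{POI} is at least $\int\omega(h)^2\kappa(|h|)\,dh$. Since $\widetilde D$ is convex, $\omega(ph)\le p\,\omega(h)$ for every positive integer $p$. For $0<r\le R$, the choice $p:=\lceil R/r\rceil$ gives
$$\int_{B_r}\omega^2\ge\Big(\frac r{2R}\Big)^{n+2}\int_{B_R}\omega^2=\Big(\frac r{2R}\Big)^{n+2}\,2\,|\widetilde D|\,Y_j\ge c\,4^{-j}\,Y_j\int_{B_r}|h|^2\,dh.$$
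As $\kappa$ is nonincreasing, $\kappa(|h|)\chi_{B_R}(h)$ is a superposition of characteristic functions of such balls. Therefore
$$\int\omega(h)^2\kappa(|h|)\,dh\ge c\,4^{-j}\,Y_j\int_{B_R}|h|^2\kappa(|h|)\,dh.$$
Finally, $\kappa(t)\ge K_*(2Nt)$ for $t\ge\sqrt n+1$, and $r^2\Phi(r)\to+\infty$ as $r\to+\infty$. So the last integral is at least $c\,4^j\Phi(2^j)$ for large $j$, which proves \eqref{POI}.

\smallskip\noindent\emph{Step 2: definition of the weight.}
Since $K_*$ is nonincreasing, $\Phi(r)\le2^{n+2}\Phi(2^j)$ for $r\in[2^j,2^{j+1}]$. By \eqref{CONV}, the numbers $\delta_j:=(2^{jn}\Phi(2^j)^3)^{-1/5}$ are then summable. We define
$$T_j:=\sum_{i\ge j}\delta_i,\qquad v_j:=\Phi(2^j)\Big(\frac{\delta_j}{T_j}\Big)^2,\qquad b:=\Big(\sum_{j\ge j_0}v_j^2\,\chi_{D_j}\Big)^{1/2}.$$
Notice that
\begin{equation}\label{ALG}
v_j\le\Phi(2^j)\le\Psi(1),\qquad2^{jn}v_j^3=\delta_jT_j^{-6},\qquad2^{jn}v_j^2\,\Phi(2^j)=\delta_j^{-1}T_j^{-4}.
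\end{equation}
Thus $b$ is bounded. Moreover $b\notin\ell^3$, because $\sum_{j\ge i}\delta_jT_j^{-6}\ge T_i^{-5}\to+\infty$ as $i\to+\infty$.

\smallskip\noindent\emph{Step 3: proof of \eqref{DH}.}
All sums in $j$ now start from $j_0$. Let $y_j:=(2^{-jn}Y_j)^{1/2}$. We have $b_kb_l\ge\sum_jv_j^2\chi_{D_j}(k)\chi_{D_j}(l)$. By \eqref{POI} and \eqref{ALG}, the sum on the right of \eqref{DH} is at least $cZ$, where
$$Z:=\sum_jv_j^2\,\Phi(2^j)\,Y_j=\sum_j\delta_j^{-1}T_j^{-4}\,y_j^2.$$
The sum on the left of \eqref{DH} is at most
$$C\sum_jv_j^3\big(Y_j+2^{jn}\bar\phi_j^2\big)\le CZ+C\sum_j\delta_jT_j^{-6}\,\bar\phi_j^2.$$
Comparing the means on $D_j\cap D_{j+1}$, we see that $|\bar\phi_j-\bar\phi_{j+1}|\le C(y_j+y_{j+1})$. Since $\bar\phi_j=0$ for large $j$, and $\sum_{i\ge j}\delta_iT_i^2\le T_j^3$, we get
$$\bar\phi_j^2\le C\Big(\sum_{i\ge j}y_i\Big)^2\le C\,T_j^3\sum_{i\ge j}\delta_i^{-1}T_i^{-2}y_i^2.$$
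In addition,
$$\sum_{j\le i}\delta_jT_j^{-3}\le\delta_iT_i^{-3}+\int_{T_i}^{+\infty}\frac{dt}{t^3}\le\frac32\,T_i^{-2}.$$
Exchanging the order of summation, we conclude that $\sum_j\delta_jT_j^{-6}\bar\phi_j^2\le CZ$.
\end{proof}

\section{Fragmented habitats and proof of Theorems~\ref{T:MAIN}, \ref{T:CE} and~\ref{T:TEST}(ii)}\label{S:FRA}

The idea is to prescribe the mass of the solution in each patch, and to regard the radii of the patches as the unknowns. If the masses satisfy \eqref{DH} with a small constant, then \eqref{GS} forces $\lambda\ge0$.

In this section, $\sigma$ and $\mu$ are positive constants. We fix $N\ge1$ so large that $\lambda(B_{N/4},\sigma)<0$, and we let $m_*>0$ be the integral of the positive solution in $B_{N/4}$. For $\rho:\Z^n\to[0,N/4]$, we write
$$\Omega_\rho:=\bigcup_kB_{\rho_k}(Nk),\qquad M_k(u):=\int_{B_{N/4}(Nk)}u,\qquad U_k(u):=\|u\|_{L^\infty(B_{N/4}(Nk))}.$$
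When $\rho$ is finitely supported, $u_\rho$ denotes the admissible solution in $\Omega_\rho$, with $u_0:=0$.

\begin{lemma}\label{SUPM}
There is a positive sequence $\pi\in\ell^1(\Z^n)$ such that $U(u_\rho)\le\pi*M(u_\rho)$ for every finitely supported $\rho$.
\end{lemma}

\begin{proof}
The operator $(L+1)^{-1}$ is the convolution with a probability density $G$. Indeed, $G=\int_0^\infty e^{-t}p_t\,dt$, where $p_t$ is the convolution of the fractional heat kernel with the probability measure $e^{-\tau t}\sum_i(\tau t)^iJ^{*i}/i!$.

Let $u:=u_\rho$ and $w:=(a+1)G*u$. Then $w\in H^s(\R^n)$, $w\ge0$ and $(L+1)w=(a+1)u$, while $(L+1)u\le(a+1)u$ in $\Omega_\rho$. Testing with $(u-w)_+\in X_c(\Omega_\rho)$, we get $u\le w$.

Now split $(a+1)G=H_1+H_2$, with $H_1,H_2\ge0$, where $H_1$ is bounded and compactly supported, and $\|H_2\|_{L^1}\le1/2$. Set
$$\alpha_k:=\|H_1\|_{L^\infty(B_{N/2}(Nk))}\qquad\mbox{and}\qquad\beta_k:=\int_{B_{N/2}(Nk)}H_2.$$
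Then $\alpha$ is finitely supported, $\sum_k\beta_k\le1/2$, and the inequality $u\le w$ gives
$$U(u)\le\alpha*M(u)+\beta*U(u).$$
Since $U(u)$ is bounded, we can iterate. Any positive summable sequence $\pi\ge\sum_{i\ge0}\beta^{*i}*\alpha$ has the required property.
\end{proof}

\begin{lemma}\label{MASS}
Let $m:\Z^n\to(0,m_*]$ satisfy $\pi*m\le C_1m$. Then there are $\rho:\Z^n\to[0,N/4]$, with $\inf\rho>0$, and a solution $u$ in $\Omega_\rho$, such that
$$M_k(u)=m_k\qquad\mbox{and}\qquad U_k(u)\le C_1m_k\qquad\mbox{for every }k\in\Z^n.$$
\end{lemma}

\begin{proof}
Suppose that finitely supported sequences $\rho^j$ converge pointwise to $\rho$. Any $\varphi\in X_c(\Omega_\rho)$ is a finite sum of elements of the spaces $X_c(B_{\rho_k}(Nk))$. Dilating each of them about $Nk$ by the factor $\rho_k^j/\rho_k$, we obtain functions in $X_c(\Omega_{\rho^j})$ that converge to $\varphi$ in $H^s$. Hence, by \eqref{SUP} and Lemma~\ref{CPT},
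\begin{equation}\label{LIM}
\mbox{a subsequence of $u_{\rho^j}$ converges a.e.\ to an admissible solution in $\Omega_\rho$.}
\end{equation}

Let $\Lambda\subset\Z^n$ be finite. By \eqref{LIM} and the uniqueness in bounded domains, the functions
$$F_k(\rho):=M_k(u_\rho)-m_k,\qquad k\in\Lambda,$$
are continuous on the cube $[0,N/4]^\Lambda$. If $\rho_k=0$, then $F_k(\rho)<0$. If $\rho_k=N/4$, Lemma~\ref{COMP} gives $M_k(u_\rho)\ge m_*$, so $F_k(\rho)\ge0$. The Poincar\'e--Miranda Theorem \cite{Mi} states that continuous functions with these signs on the opposite faces of a cube have a common zero. At this zero, $M(u_\rho)=m\chi_\Lambda$, and $U(u_\rho)\le C_1m$ by Lemma~\ref{SUPM}.

We now let $\Lambda$ exhaust $\Z^n$, we extract a pointwise convergent sequence of radii, and we apply \eqref{LIM}. This gives $\rho$ and $u$. Finally, $m_k\le|B_{\rho_k}|\,C_1m_k$, so the radii are bounded away from zero.
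\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:TEST}(ii)]
Let $b$ be given by Proposition~\ref{HARDY}, and let $P:=\pi/\|\pi\|_{\ell^1}$. We set
$$\tilde b:=\Big(\sum_{i\ge0}2^{-i-1}P^{*i}*b^2\Big)^{1/2}.$$
This sequence is positive and bounded, and $\tilde b\ge b/\sqrt2$. It satisfies \eqref{DH}, by the same averaging as in \eqref{AVG}. Moreover $P*\tilde b\le(P*\tilde b^2)^{1/2}\le\sqrt2\,\tilde b$.

Let $m:=\eps\tilde b$. Then $m\notin\ell^3$ and, with constants $C_1$, $C_2$ independent of $\eps$,
\begin{equation}\label{SMALL}
\pi*m\le C_1m,\qquad m\le C_2\eps,\qquad\sum_km_k^3\phi_k^2\le C_2\eps\sum_{k,l}m_km_l(\phi_k-\phi_l)^2\gamma_{k-l}
\end{equation}
for every finitely supported $\phi$. We fix $\eps>0$ such that
$$C_2\eps\le m_*\qquad\mbox{and}\qquad\mu\,C_1^2C_2\,\eps\le\min\{1/2,\gamma_0\}.$$
Let $\Omega:=\Omega_\rho$ and $u$ be given by Lemma~\ref{MASS}, and write $\Omega^k:=B_{\rho_k}(Nk)$.

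\smallskip\noindent\emph{The habitat $\Omega$.}
Let $g\in X_c(\Omega)$. We denote by $\phi_k$ and $V_k$ the mean and the variance of $g/u$ with respect to the probability measure $m_k^{-1}u\,dx$ on $\Omega^k$. The mean is well defined, since $g\in L^1$, and both quantities vanish for all but finitely many $k$. We have $K(x-y)\ge\gamma_{k-l}$ a.e.\ in $\Omega^k\times\Omega^l$. Hence \eqref{GS} gives
\begin{align*}
\E(g)-a\int g^2+\mu\int ug^2&\ge\frac12\sum_{k,l}m_km_l\,\gamma_{k-l}\big((\phi_k-\phi_l)^2+V_k+V_l\big)\\
&\ge\frac12\sum_{k,l}m_km_l\,\gamma_{k-l}(\phi_k-\phi_l)^2+\gamma_0\sum_km_k^2V_k.
\end{align*}
In particular, each $V_k$ is finite. On the other hand, since $u\le C_1m_k$ in $\Omega^k$,
$$\mu\int ug^2=\mu\int_\Omega u^3\,(g/u)^2\le\mu\,C_1^2\sum_km_k^3\,(\phi_k^2+V_k).$$
By \eqref{SMALL} and the choice of $\eps$, it follows that $\E(g)\ge a\int g^2$. So $\lambda(\Omega,\sigma)\ge0$, although $u$ is a positive solution. By Theorem~\ref{T:ALL}(i) and (iii), $\lambda(\Omega,\sigma)=0$ and there is a continuum of positive solutions.

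\smallskip\noindent\emph{The habitat $\Omega'=\Omega\cup B_{N/4}$.}
Here $\lambda(\Omega',\sigma)\le\lambda(B_{N/4},\sigma)<0$. Let $\underline u$ and $\overline u$ be the smallest and the largest admissible solutions in $\Omega'$, as constructed in Section~\ref{S:EXT}. By \eqref{MAX}, $\overline u\ge u$. Since $m_k^3\le|B_{N/4}|^2\int_{\Omega^k}u^3$, we deduce that $\overline u\notin L^3(\R^n)$.

Now let $w$ be the admissible solution in $\Omega'\cap B_R$, and let $\psi:=1-\eta_{N/4}$. Then $w\psi\in X_c(\Omega)$. Recalling that $\lambda(\Omega,\sigma)=0$, and using \eqref{ID} and \eqref{SUP}, we obtain
$$0\le\E(w\psi)-a\int w^2\psi^2=\Q(w,\psi)-\mu\int w^3\psi^2\le\frac{a^2}{\mu^2}\,\E(\eta_{N/4})-\mu\int w^3\psi^2.$$
Letting $R\to+\infty$, we find that $\underline u\in L^3(\R^n)$. Thus $\underline u\ne\overline u$, and Theorem~\ref{T:ALL}(iii) gives a continuum of positive solutions in $\Omega'$.
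\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:MAIN} and~\ref{T:CE}]
If $n>6s$, the bound $\Phi(r)\ge c\,r^{-2s}$ implies \eqref{CONV}. Then Theorem~\ref{T:TEST}(ii) gives Theorem~\ref{T:CE}, and with it the ``only if'' part of Theorem~\ref{T:MAIN}. Conversely, under \eqref{TAIL} we have, for $r\ge1$,
\begin{equation}\label{PSI}
\Psi(r)=\frac2{r^2}\int_0^rt\,\Big(\int_{\{|z|>t\}}K\Big)\,dt\le C\,r^{-2s}.
\end{equation}
So \eqref{DIV} holds when $n\le6s$, and Theorem~\ref{T:TEST}(i) applies.
\end{proof}

\section{The case $s=1$}\label{S:LOC}

Theorems~\ref{T:BDD}, \ref{T:MAIN}, \ref{T:ALL} and~\ref{T:TEST}(i) remain true when $(-\Delta)^s$ is replaced by $-\Delta$, provided that $\Omega$ is required to be connected and $X(\Omega):=H^1_0(\Omega)$. For $\tau=0$, Theorem~\ref{T:MAIN} is then a result of \cite{RT}. We make no claim about Theorems~\ref{T:CE} and~\ref{T:TEST}(ii) in this case.

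One takes $K:=\tau J$, and one adds $\int\nabla u\cdot\nabla\varphi$ to $\E(u,\varphi)$, $\int w^2|\nabla\phi|^2$ to $\Q(w,\phi)$, $|\nabla\phi|^2$ to $\Gamma(\phi)$, and $r^{-2}$ to $\Psi(r)$. Formulas \eqref{ID} and \eqref{GAM} are unchanged, and the proofs require only the following modifications.

\begin{itemize}
\item In Lemma~\ref{PIC}, the bound on $\Q(u_\eps,g/u_\eps)$ shows that $\nabla\log u_\eps$ is bounded in $L^2_{\rm loc}(\Omega)$. By the Poincar\'e inequality, in each ball compactly contained in $\Omega$ either $u>0$ a.e.\ or $u=0$ a.e. Positivity follows by connectedness.
\item In Section~\ref{S:EXT}, the set $\Omega\cap B_R$ is replaced by its connected component that contains a fixed point. Lemma~\ref{CPT} is only used with $\Omega_j\subseteq\Omega$, so the boundary condition passes to the limit. By density, it suffices to consider $\varphi\in C_0^\infty(\Omega)$.
\item The middle expression in \eqref{CUT} acquires the term $r^{-2}\int_{B_{2r}}f$. This does not alter the final bound, and it vanishes in the case $j\ge k+2$ of \eqref{ORT}.
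\item Under \eqref{TAIL}, estimate \eqref{PSI} becomes $\Psi(r)\le Cr^{-2}\log r$ for $r\ge2$. This still implies \eqref{DIV} when $n\le6$.
\item If $n\ge7$, let $v:=(1+|x|^2)^{-1}$. Since $\operatorname{div}(xv^3)\ge(n-6)v^3$, an integration by parts gives $(n-6)^2\int v^3\phi^2\le4\int v^2|\nabla\phi|^2$ for every cutoff $\phi$. Hence $d:=v/4$ satisfies \eqref{H}, and Theorem~\ref{T:ALL}(iv) provides a habitat in which the threshold is not exact.
\end{itemize}

\end{document}
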